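\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{Large almost-equidistant sets in $\ell_p^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set in a normed space is \textit{almost-equidistant} if every three of its points include two at distance one. In Euclidean $d$-space such sets have $O(d^{4/3})$ points, and they are conjectured to have $O(d)$ points. We prove that for every $p>2$ the space $\ell_p^d$ contains almost-equidistant sets of size $\Omega(d^{4/3})$ and of size $d^{2-2/p-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

A finite set in a normed space is \textit{almost-equidistant} if every three of its points include two at distance one. Let $f_p(d)$ be the maximum size of such a set in $\ell_p^d$, that is, in $\mathbb R^d$ with the norm $\|\mathbf x\|_p=(\sum_i|x_i|^p)^{1/p}$.

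The Euclidean case goes back to a question of Erd\H os. Answering it, Rosenfeld~\cite{R} proved that an almost-equidistant set on a sphere of radius $1/\sqrt2$ in $\ell_2^d$ has at most $2d$ points. Bezdek and L\'angi~\cite{BL} obtained the bound $2d+2$ for smaller spheres. For arbitrary sets, Balko, P\'or, Scheucher, Swanepoel and Valtr~\cite{BPSSV} showed that $2d+4\leq f_2(d)=O(d^{3/2})$ for $d\geq3$. The exponent was lowered to $13/9$ by Polyanskii~\cite{P} and to $4/3$ by Kupavskii, Mustafa and Swanepoel~\cite{KMS}. Polyanskii conjectured that $f_2(d)=O(d)$. In other words, almost-equidistant sets should be at most a constant times larger than \textit{equilateral} sets, in which all distances are equal.

Almost-equidistant sets in other normed spaces were studied by Bezdek, Nasz\'odi and Visy~\cite{BNV}. The spaces $\ell_p^d$ are a natural place to test the conjecture, because their equilateral sets behave much like Euclidean ones. Denote the maximum size of an equilateral set in $\ell_p^d$ by $e_p(d)$. Swanepoel~\cite{S} proved that $e_4(d)=d+1$. Recently, Ge, Xu and Zhou~\cite{GXZ} proved that $e_p(d)=d+1$ for all $2\leq p\leq4$, and that $e_p(d)=O_p(d\log d)$ for every finite $p$. The Erd\H os--Szekeres bound on Ramsey numbers therefore gives
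\begin{equation}\label{eq:ramsey}
f_p(d)<R(3,e_p(d)+1)\leq\binom{e_p(d)+2}{2}\leq d^{2+o(1)}.
\end{equation}
We know of no earlier lower bound of the form $f_p(d)\geq d^{1+c}$ with $c>0$ for any finite $p$. Our main result shows that the exponent in~\eqref{eq:ramsey} is within $2/p$ of the truth.

\begin{theorem}\label{thm:main}
For every fixed $p$ with $2<p<\infty$, we have $f_p(d)\geq d^{2-2/p-o(1)}$.
\end{theorem}

Thus the Euclidean bound $O(d^{4/3})$ is false in $\ell_p^d$ for every $p>3$. For instance, $\ell_4^d$ has no equilateral set of $d+2$ points, but it has an almost-equidistant set of $d^{3/2-o(1)}$ points. Our sets lie on the sphere of radius $2^{-1/p}$, which for $p=2$ is the setting of Rosenfeld's theorem.

A second, simpler construction does better when $p$ is close to $2$.

\begin{theorem}\label{thm:near}
\textup{(a)} For every fixed $p$ with $2<p<\infty$ and all sufficiently large $d$, we have $f_p(d)\geq(d/32)^{4/3}$.

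\textup{(b)} If $d\geq2^{11}$ and $2+7d^{-1/5}\leq p<\infty$, then $f_p(d)\geq(d/64)^{6/5}$.
\end{theorem}

So the linear bound fails by a power of $d$ for every $p>2$, and even when $p$ tends to $2$ polynomially fast. We do not settle the Euclidean conjecture itself, and we obtain no new bound on $f_2(d)$.

Section~\ref{sec:prelim} develops tools for turning matrices into point sets in $\ell_p^d$; the main one is Lemma~\ref{lem:key}. Theorems~\ref{thm:main} and~\ref{thm:near} are proved in Sections~\ref{sec:main} and~\ref{sec:near}. Section~\ref{sec:discussion} relates the proofs to earlier work and explains why they stop at $p=2$. Section~\ref{sec:problems} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $2<p<\infty$, all matrices are real and symmetric, and $\mathbf I$ is an identity matrix of the appropriate size.

\subsection{Properties of $\ell_p$ distance matrices}
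For $\mathbf u,\mathbf v\in\ell_p^d$, put
\[
[\mathbf u,\mathbf v]:=\|\mathbf u\|_p^p+\|\mathbf v\|_p^p-\|\mathbf u-\mathbf v\|_p^p.
\]
This expression is additive over coordinates, and $[\mathbf u,\mathbf 0]=0$. A matrix $\mathbf M$ indexed by a finite set $A$ is \textit{realizable in dimension $d$} if there are points $\mathbf v_a\in\ell_p^d$ with $\mathbf M(a,a')=[\mathbf v_a,\mathbf v_{a'}]$ for all $a,a'\in A$. It is \textit{realizable} if this holds for some $d$. By rescaling and concatenating coordinates, we see that a nonnegative linear combination of realizable matrices is realizable, in the sum of their dimensions.

The \textit{graph} of $\mathbf M$ joins distinct indices $a,a'$ whenever $\mathbf M(a,a')\ne0$.

\begin{lemma}\label{lem:points}
Suppose that an $n\times n$ matrix with unit diagonal and a triangle-free graph is realizable in dimension $d$. Then $f_p(d)\geq n/2$.
\end{lemma}
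\begin{proof}
Let the points $\mathbf v_a$ realize the matrix $\mathbf M$. Then $\|\mathbf v_a\|_p^p=1/2$, and so $\|\mathbf v_a-\mathbf v_{a'}\|_p^p=1-\mathbf M(a,a')$. Hence these points form an almost-equidistant set. No three of them coincide, since their indices would form a triangle.
\end{proof}

To handle tensor products we need a stronger property. A matrix $\mathbf K$ indexed by $A$ is \textit{sign-realizable} if there are points $\mathbf v_{a,s}$ in some $\ell_p^d$ such that
\[
[\mathbf v_{a,s},\mathbf v_{a',s'}]=ss'\,\mathbf K(a,a')\quad\text{for all }a,a'\in A\text{ and }s,s'\in\{\pm1\}.
\]
This property is also preserved by nonnegative linear combinations. It is preserved by adding zero rows and columns, because we may use zero vectors. Consequently, a block-diagonal matrix with sign-realizable blocks is sign-realizable.

\begin{lemma}\label{lem:tensor}
Let $\mathbf K$ be a sign-realizable matrix indexed by $A$, and let $\mathbf G$ be the Gram matrix of a family of vectors in $\{0,c,-c\}^D$, where $c>0$. Then $\mathbf K\otimes\mathbf G$ is realizable in dimension $4|A|^2D$.
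\end{lemma}
\begin{proof}
The matrix $(ss'\,\mathbf K(a,a'))$ of order $2|A|$ is a sum of matrices realizable in dimension one. By Carath\'eodory's theorem for cones, it is a nonnegative combination of at most $4|A|^2$ of them (this argument is taken from~\cite{Ba}). So we may choose the points $\mathbf v_{a,s}$ in dimension $4|A|^2$.

Write $\mathbf G=c^2\sum_{i=1}^D g_ig_i^t$, where the column vectors $g_i$ have entries in $\{0,\pm1\}$. To realize $\mathbf K\otimes g_ig_i^t$, send the index $(a,z)$ to $\mathbf v_{a,g_i(z)}$ if $g_i(z)\ne0$, and to $\mathbf 0$ otherwise. Now sum over $i$.
\end{proof}

The next lemma says that certain Gram matrices stay sign-realizable when their off-diagonal entries are multiplied by a large number of either sign.

\begin{lemma}\label{lem:key}
Let $N$ be sufficiently large in terms of $p$. Let $\mathbf W$ be the Gram matrix of a union of $B\geq1$ orthonormal bases of $\mathbb R^m$, where $m\geq2$ and $Bm\leq N$. Suppose that its off-diagonal entries have absolute value at most $\eta$, where $\eta\geq m^{-1/2}$, and that
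\begin{equation}\label{eq:flat}
2^p\eta N^{1/p}\leq\varepsilon\leq1.
\end{equation}
Then the matrices $\mathbf I$ and $\varepsilon\mathbf I\pm(\mathbf W-\mathbf I)$ are sign-realizable.
\end{lemma}
\begin{proof}
Put $n:=Bm$ and $T:=N^{1/p}$. For $t\geq1$ and $\sigma\in\{\pm1\}$, we have the one-dimensional identity $[t,\sigma]=\sigma\varphi(t)-\psi(t)$, where
\[
\varphi(t):=\frac{(t+1)^p-(t-1)^p}{2},\qquad
\psi(t):=\frac{(t+1)^p+(t-1)^p}{2}-t^p-1.
\]
In particular, $\varphi(1)=2^{p-1}$ and $\psi(1)=2^{p-1}-2>0$.

Fix $\theta$ with $|\theta|\leq1/\eta$. For each index $c$ of $\mathbf W$, define random variables $\xi_a^c$ as follows: $\xi_c^c=T$, and the $\xi_a^c$ with $a\ne c$ are independent signs with mean $\theta\mathbf W(a,c)$. Introduce one coordinate for each $c$ and each outcome of these signs. In this coordinate, give $\mathbf v_{a,s}$ the value $s\xi_a^c$ times the $p$th root of the probability of the outcome. Then
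\[
[\mathbf v_{a,s},\mathbf v_{a',s'}]=\sum_c\mathbb E\,[s\xi_a^c,\,s'\xi_{a'}^c].
\]
For $a=a'$, this equals
\[
ss'\,2^{p-1}\nu-\gamma_0,\quad\text{where }\nu:=T^p+n-1\leq2N\text{ and }\gamma_0:=\nu\psi(1).
\]
Now let $a\ne a'$. Parseval's identity gives $\mathbf W^2=B\mathbf W$, and hence
\[
\sum_{c\ne a,a'}\mathbf W(a,c)\mathbf W(a',c)=(B-2)\mathbf W(a,a').
\]
Treating the terms $c=a$ and $c=a'$ separately, we obtain
\[
[\mathbf v_{a,s},\mathbf v_{a',s'}]=ss'\,g(\theta)\mathbf W(a,a')-\gamma_1,
\]
where
\[
g(\theta):=2\varphi(T)\theta+2^{p-1}(B-2)\theta^2,\qquad
\gamma_1:=2\psi(T)+(n-2)\psi(1).
\]

We have $\psi(T)\sim\binom p2T^{p-2}$ as $T\to\infty$. So, for large $N$, both $\gamma_1$ and
$\gamma_0-\gamma_1=(T^p+1)\psi(1)-2\psi(T)$ are nonnegative. Add a coordinate equal to $(\gamma_1/2)^{1/p}$ at all points. For each $a$, add a coordinate equal to $((\gamma_0-\gamma_1)/2)^{1/p}$ at the two points $\mathbf v_{a,\pm1}$ and to zero elsewhere. These coordinates cancel the terms $-\gamma_0$ and $-\gamma_1$. Thus the matrix
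\begin{equation}\label{eq:family}
2^{p-1}\nu\,\mathbf I+g(\theta)(\mathbf W-\mathbf I)
\end{equation}
is sign-realizable. Taking $\theta=0$, we see that $\mathbf I$ is sign-realizable.

Finally, take $\theta=\pm1/\eta$. Convexity of $x^{p-1}$ gives $\varphi(T)\geq pT^{p-1}\geq N/T$. Also, by $\eta^2\geq1/m$ and~\eqref{eq:flat},
\[
2^{p-1}|B-2|\,\eta^{-2}\leq2^{p-1}N\leq\frac{N}{T\eta}.
\]
Therefore
\[
\pm g(\pm1/\eta)\geq\frac{N}{T\eta}\geq\frac{2^pN}{\varepsilon}\geq\frac{2^{p-1}\nu}{\varepsilon}.
\]
Dividing~\eqref{eq:family} by $|g(\theta)|$ and adding a nonnegative multiple of $\mathbf I$ finishes the proof.
\end{proof}

\subsection{Two auxiliary constructions}
Both of the following lemmas are standard. The second one is a version of Behrend's construction~\cite{Be}.

\begin{lemma}\label{lem:bases}
Let $m\geq2$ be a power of two, and let $N=Bm$. There are $B$ orthonormal bases of $\mathbb R^m$, with all coordinates equal to $\pm m^{-1/2}$, such that vectors from different bases have inner product at most $2\sqrt{(\ln N)/m}$ in absolute value.
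\end{lemma}
\begin{proof}
For each basis, take the normalized rows of a Hadamard matrix whose columns are multiplied by independent random signs. The inner product of vectors from different bases is an average of $m$ independent uniform signs. By Hoeffding's inequality, it violates the bound with probability at most $2N^{-2}$. There are fewer than $N^2/2$ pairs.
\end{proof}

\begin{lemma}\label{lem:behrend}
Fix $k$, let $r\to\infty$, and put $L=kr$. There is a set $Y$ of $2^r$ nonnegative integers with $\max Y=2^{r+o(r)}$ and the following property. If $y,y',y''\in Y$ satisfy $cy+c'y'=(c+c')y''$ for positive integers $c,c'$ with $c+c'\leq L$, then $y=y'=y''$.
\end{lemma}
\begin{proof}
Put $h:=\lceil\sqrt r\rceil$ and $D:=L2^h$. Let $Y$ consist of any $2^r$ of the $2^{h^2}$ distinct numbers
\[
\sum_{i=1}^h a_iD^{i-1}+\|\mathbf a\|_2^2\,D^h,\qquad \mathbf a\in\{0,\dots,2^h-1\}^h.
\]
They are at most $2^{r+O(\sqrt r\log r)}$. In the equation $cy+c'y'=(c+c')y''$ there are no carries from the lowest $h$ digits in base $D$. Hence the corresponding vectors satisfy both $c\mathbf a+c'\mathbf a'=(c+c')\mathbf a''$ and $c\|\mathbf a\|_2^2+c'\|\mathbf a'\|_2^2=(c+c')\|\mathbf a''\|_2^2$. By strict convexity, $\mathbf a=\mathbf a'=\mathbf a''$.
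\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We define a matrix $\mathbf M$ with unit diagonal, check that its graph is triangle-free, and then realize it in low dimension.

\subsection{Construction of the matrix}
Fix an integer $k\geq2$ and a real number $\mu>2/(p-2)$. Let $r$ be a large integer, and put
\[
L:=kr,\qquad m:=2^{\lceil\mu r\rceil},\qquad N:=2^rm,\qquad
\eta:=2\sqrt{\frac{\ln N}{m}},\qquad \varepsilon:=\frac{2^{-k}}{3L}.
\]
Since $(1+\mu)/p<\mu/2$, the quantity $\eta N^{1/p}$ decays exponentially in $r$. So~\eqref{eq:flat} holds for large $r$.

Take $Y$ from Lemma~\ref{lem:behrend}, label its elements by distinct strings of $r$ bits, and put $b:=L\max Y+1$. By Lemma~\ref{lem:bases}, we can assign to each $y\in Y$ an orthonormal basis $\mathbf h_{y,1},\dots,\mathbf h_{y,m}\in\{\pm m^{-1/2}\}^m$ so that inner products between different bases are at most $\eta$ in absolute value.

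Our alphabet is $A:=\mathbb Z_b\times Y\times\{1,\dots,m\}$. For $l=0,\dots,L$, define a matrix $\mathbf P_l$ indexed by $A$ by
\[
\mathbf P_l\bigl((x,y,z),(x',y',z')\bigr):=
\begin{cases}
\langle\mathbf h_{y,z},\mathbf h_{y',z'}\rangle&\text{if }x+ly=x'+ly'\text{ in }\mathbb Z_b,\\
0&\text{otherwise.}
\end{cases}
\]
It is the Gram matrix of the unit vectors $\mathbf e_{x+ly}\otimes\mathbf h_{y,z}\in\{0,\pm m^{-1/2}\}^{bm}$. Note that an off-diagonal entry of $\mathbf P_l$ can be nonzero only if $y\ne y'$.

For $\beta=0,\dots,r$, obtain $\mathbf Q_\beta$ from $\mathbf P_0$ by replacing an entry with zero unless the labels of $y$ and $y'$ agree in their first $\beta$ bits. Thus $\mathbf Q_0=\mathbf P_0$ and $\mathbf Q_r=\mathbf I$. Put $\mathbf F_\beta:=\mathbf Q_{\beta-1}-\mathbf Q_\beta$ for $\beta\geq1$. Then $\mathbf F_1+\dots+\mathbf F_r=\mathbf P_0-\mathbf I$, and an entry of $\mathbf F_\beta$ can be nonzero only if the labels of $y$ and $y'$ differ in bit $\beta$.

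Write each $l\in\{1,\dots,L\}$ as $l=(j-1)r+\beta$, where $j=j(l)\in\{1,\dots,k\}$ and $\beta=\beta(l)\in\{1,\dots,r\}$. The following matrix is indexed by the words in $A^k$:
\begin{equation}\label{eq:M}
\mathbf M:=\mathbf P_0^{\otimes k}-\sum_{l=1}^L\mathbf P_l^{\otimes(j-1)}\otimes\mathbf F_\beta\otimes\mathbf P_0^{\otimes(k-j)}.
\end{equation}

\subsection{Proof that the graph is triangle-free}
By telescoping,
\[
\mathbf P_0^{\otimes k}=\mathbf I+\sum_{j=1}^k\mathbf I^{\otimes(j-1)}\otimes(\mathbf P_0-\mathbf I)\otimes\mathbf P_0^{\otimes(k-j)}.
\]
Therefore
\[
\mathbf M=\mathbf I-\sum_{l=1}^L\bigl(\mathbf P_l^{\otimes(j-1)}-\mathbf I\bigr)\otimes\mathbf F_\beta\otimes\mathbf P_0^{\otimes(k-j)}.
\]
In particular, $\mathbf M$ has unit diagonal. For each edge $uv$ of its graph, choose an $l$ for which the $l$th summand has a nonzero entry at $(u,v)$, and call it the \textit{level} of the edge. Denote by $x_i(u)$ and $y_i(u)$ the first two components of the $i$th letter of $u$. An edge $uv$ of level $l$ has the following properties:
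\begin{enumerate}
\item\label{p1} $x_i(u)+cy_i(u)=x_i(v)+cy_i(v)$ in $\mathbb Z_b$ for every $i$, where $c=l$ if $i<j(l)$ and $c=0$ otherwise;
\item\label{p2} $y_i(u)\ne y_i(v)$ for some $i<j(l)$;
\item\label{p3} the labels of $y_{j(l)}(u)$ and $y_{j(l)}(v)$ differ in bit $\beta(l)$.
\end{enumerate}

Suppose that $u,v,w$ form a triangle. Name the vertices so that the edges $wu$, $uv$, $vw$ have levels $l_1\leq l_2\leq l_3$, respectively. For a position $i$, let $c_1,c_2,c_3$ be the corresponding coefficients in property~(\ref{p1}). Since $j(l)$ is nondecreasing, $0\leq c_1\leq c_2\leq c_3\leq L$. Adding the three equations around the triangle gives
\begin{equation}\label{eq:convex}
(c_2-c_1)\,y_i(u)+(c_3-c_2)\,y_i(v)=(c_3-c_1)\,y_i(w).
\end{equation}
Both sides lie in $[0,b)$, so this is an equality of integers. There are three cases.

If $l_1<l_2$, use property~(\ref{p2}) to choose $i<j(l_1)$ with $y_i(w)\ne y_i(u)$. Then $(c_1,c_2,c_3)=(l_1,l_2,l_3)$. But~\eqref{eq:convex} forces $y_i(u)=y_i(w)$: directly if $l_2=l_3$, and by Lemma~\ref{lem:behrend} if $l_2<l_3$.

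If $l_1=l_2<l_3$, choose $i<j(l_3)$ with $y_i(v)\ne y_i(w)$. Then $c_1=c_2<c_3$, and~\eqref{eq:convex} forces $y_i(v)=y_i(w)$.

If $l_1=l_2=l_3$, then property~(\ref{p3}) gives three pairwise different bits.

Each case is contradictory, so the graph of $\mathbf M$ is triangle-free.

\subsection{Proof that the matrix is realizable}
After a permutation of the indices, each of the matrices $\mathbf P_l$ and $\mathbf Q_\beta$ is block-diagonal, and every block is the Gram matrix of a union of some of our $2^r$ bases. By Lemma~\ref{lem:key}, the matrices
\[
\mathbf I,\qquad\varepsilon\mathbf I\pm(\mathbf P_l-\mathbf I),\qquad\varepsilon\mathbf I\pm(\mathbf Q_\beta-\mathbf I)
\]
are sign-realizable. Since $\varepsilon\leq1/3$, so are $\mathbf P_0-\frac23\mathbf I$, $\frac43\mathbf I-\mathbf P_l$ and $2\varepsilon\mathbf I-\mathbf F_\beta$. It follows that the matrices
\begin{align*}
\mathbf P_0-\tfrac12\mathbf P_l&=\bigl(\mathbf P_0-\tfrac23\mathbf I\bigr)+\tfrac12\bigl(\tfrac43\mathbf I-\mathbf P_l\bigr),\\
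\alpha\mathbf P_0-\mathbf F_\beta&=\alpha\bigl(\mathbf P_0-\tfrac23\mathbf I\bigr)+\bigl(\tfrac23\alpha-2\varepsilon\bigr)\mathbf I+\bigl(2\varepsilon\mathbf I-\mathbf F_\beta\bigr)\qquad(\alpha\geq3\varepsilon)
\end{align*}
are sign-realizable as well.

Put $\alpha_i:=2^{1-i}/L$, so that $\alpha_i\geq3\varepsilon$ for $i\leq k$. For a level $l=(j-1)r+\beta$, consider the sign-realizable matrices
\[
\mathbf K_{l,i}:=\alpha_i\bigl(\mathbf P_0-\tfrac12\mathbf P_l\bigr)\quad(1\leq i<j),\qquad
\mathbf K_{l,j}:=\alpha_j\mathbf P_0-\mathbf F_\beta.
\]
Another telescoping sum gives
\[
\sum_{i=1}^{j}\mathbf P_l^{\otimes(i-1)}\otimes\mathbf K_{l,i}\otimes\mathbf P_0^{\otimes(k-i)}
=\frac1L\,\mathbf P_0^{\otimes k}-\mathbf P_l^{\otimes(j-1)}\otimes\mathbf F_\beta\otimes\mathbf P_0^{\otimes(k-j)}.
\]
Summing over $l$ and comparing with~\eqref{eq:M}, we express $\mathbf M$ as a sum of at most $kL$ tensor products. In each of them one factor is sign-realizable. The product of the other $k-1$ factors is a Gram matrix of vectors with $(bm)^{k-1}$ coordinates, all equal to $0$ or $\pm m^{-(k-1)/2}$. By Lemma~\ref{lem:tensor}, the matrix $\mathbf M$ is realizable in dimension
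\[
d_r:=4kL|A|^2(bm)^{k-1}.
\]
Lemma~\ref{lem:points} now yields $f_p(d_r)\geq|A|^k/2$.

As $r\to\infty$, we have $|A|=2^{(2+\mu+o(1))r}$ and $bm=2^{(1+\mu+o(1))r}$. Given a large $d$, choose the largest $r$ with $d_r\leq d$. Since $f_p$ is nondecreasing and $d<d_{r+1}$, we obtain
\[
\liminf_{d\to\infty}\frac{\log f_p(d)}{\log d}\geq\frac{k(2+\mu)}{2(2+\mu)+(k-1)(1+\mu)}.
\]
Letting $k\to\infty$ and then $\mu\to2/(p-2)$, we see that the right-hand side tends to $2-2/p$.
\qed

\section{Proof of Theorem~\ref{thm:near}}\label{sec:near}

We use the following facts about generalized quadrangles; see~\cite{PT}. A generalized quadrangle of order $(s,t)$ has $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines. Every line has $s+1$ points and every point lies on $t+1$ lines. Two points lie on at most one common line, and three pairwise collinear points lie on one line. In the collinearity graph, adjacent points have $s-1$ common neighbors and nonadjacent points have $t+1$. Quadrangles of orders $(q,q)$ and $(q,q^2)$ exist for every prime power $q$. We take $q$ to be a power of two.

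\subsection{The common construction}
Append a column of ones to a Hadamard matrix of order $t$. Any two rows of the resulting $t\times(t+1)$ matrix differ in $t/2$ places. For each point $x$ of the quadrangle, label the columns by the lines through $x$. Extend the rows by zeros to vectors $\mathbf u_{x,1},\dots,\mathbf u_{x,t}$ indexed by all lines. For $(x,i)\ne(x',i')$, we have
\[
\|\mathbf u_{x,i}-\mathbf u_{x',i'}\|_p^p=
\begin{cases}
2^{p-1}t&\text{if }x=x',\\
2t+2&\text{if $x,x'$ are not collinear},\\
2t\ \text{ or }\ 2t+2^p&\text{if $x\ne x'$ are collinear}.
\end{cases}
\]
The value $2t+2^p$ in the last case occurs exactly when the two vectors have opposite signs on the line $xx'$.

Next, for a real number $y\geq0$, consider the vectors $\mathbf w_x:=\mathbf e_x-y\sum_{z}\mathbf e_z$ indexed by the points, where $z$ runs over the neighbors of $x$. For $x\ne x'$, the quantity $\|\mathbf w_x-\mathbf w_{x'}\|_p^p$ equals
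\[
D_0(y):=2+2(s-1)(t+1)y^p\qquad\text{or}\qquad D_1(y):=2(1+y)^p+2st\,y^p,
\]
according as $x,x'$ are noncollinear or collinear. Put $\kappa:=2^{p-2}-1$, and suppose that
\begin{equation}\label{eq:ratio}
\kappa t>1\qquad\text{and}\qquad\frac{D_1(y)}{D_0(y)}\geq1+\frac1{\kappa t-1}\quad\text{for some }y>0.
\end{equation}
Since $D_1(0)=D_0(0)$, continuity gives a value of $y$ for which equality holds. Use this value, and rescale the vectors $\mathbf w_x$ so that $D_0$ becomes $2\kappa t-2$ and $D_1$ becomes $2\kappa t$.

Now consider the concatenated vectors $(\mathbf u_{x,i},\mathbf w_x)$, which are distinct. Since $2\kappa t+2t=2^{p-1}t$, any two of them are at distance $(2^{p-1}t)^{1/p}$, unless their points are distinct and collinear and their signs on the common line are opposite. Three pairwise exceptional vectors would have their points on one line, with three pairwise opposite signs. This is impossible. After rescaling, we get an almost-equidistant set of size $t(s+1)(st+1)$ in dimension $(s+t+2)(st+1)$. It remains to check~\eqref{eq:ratio}.

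\subsection{Proof of part (a)}
Let $q$ be the largest power of two with $4q^3\leq d$, and take $s=t=q$. For $y=q^{-2/p}$, we have $D_0(y)<4$ and $D_1(y)>4+4y$. As $p>2$, the inequality $\kappa q-1\geq q^{2/p}$ holds for large $q$, and~\eqref{eq:ratio} follows. The dimension is $2(q+1)(q^2+1)\leq d$, and the size exceeds $q^4>(d/32)^{4/3}$.

\subsection{Proof of part (b)}
Let $q$ be the largest power of two with $2q^5\leq d$, so $q\geq4$. Take $s=q$ and $t=q^2$. Then
\[
\lim_{y\to\infty}\frac{D_1(y)}{D_0(y)}=\frac{q^3+1}{(q-1)(q^2+1)}>1+\frac1q.
\]
Moreover, $\kappa q\geq(p-2)(\ln2)(d/64)^{1/5}>2$. Hence $\kappa t-1\geq q$, and~\eqref{eq:ratio} follows. The dimension is $(q^2+q+2)(q^3+1)\leq d$, and the size exceeds $q^6>(d/64)^{6/5}$.
\qed

\section{Discussion}\label{sec:discussion}

Matrices with unit diagonal, a triangle-free graph and sublinear rank were first constructed by Codenotti, Pudl\'ak and Resta~\cite{CPR}; see~\cite{LWZ} for recent related work. For point sets, low rank is not enough, because the matrix also has to be realizable. The matrix~\eqref{eq:M} is designed for this purpose. Its terms can be changed one tensor factor at a time, so the large dimension used by Lemma~\ref{lem:key} is needed for only one of the $k$ factors in each summand.

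The use of Behrend sets to exclude triangles comes from Ruzsa and Szemer\'edi~\cite{RS}. In Section~\ref{sec:near}, the exceptional pairs form a complete bipartite graph over each line of the quadrangle, as in Conlon's triangle-free graphs~\cite{C}. Hadamard matrices were used to build equilateral sets in $\ell_p^d$ by Swanepoel~\cite{S}. Adjusting distances by perturbing the standard basis appears in the work of Swanepoel and Villa~\cite{SV}.

Neither proof extends to $p=2$. A Euclidean matrix of squared distances has at most one positive eigenvalue, which is the starting point of~\cite{P}. Consequently, the matrix with entries $1-\|\mathbf v_a-\mathbf v_{a'}\|_2^2$ has at most one negative eigenvalue, and our constructions impose no such restriction. Concretely, condition~\eqref{eq:flat} cannot hold for $p=2$, since $\eta N^{1/2}\geq1$. Condition~\eqref{eq:ratio} fails because $\kappa=0$.

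\section{Open problems}\label{sec:problems}

Polyanskii's conjecture $f_2(d)=O(d)$ remains open. By Theorem~\ref{thm:near}(b), a proof would have to distinguish the Euclidean norm from an $\ell_p$-norm that agrees with it up to a factor of $1+O(d^{-1/5}\log d)$.

For $p>2$, the exponent of $f_p(d)$ lies between $\max\{4/3,\,2-2/p\}$ and $2$.

\begin{problem}
Is there, for each finite $p>2$, a constant $c_p>0$ such that $f_p(d)=O(d^{2-c_p})$? In particular, is $f_4(d)=d^{3/2+o(1)}$?
\end{problem}

For $1\leq p<2$, the matrix of $p$th powers of distances again has at most one positive eigenvalue, so a different construction would be needed.

\begin{problem}
Is $f_p(d)=d^{1+o(1)}$ for $1\leq p<2$?
\end{problem}

\end{document}
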